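\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{smp}{Symmetric mountain pass theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_p}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S_c}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\Xr}{X_{\rm rad}}
\newcommand{\Lag}{\mathcal L}

\title[Normalized solutions: short proofs]{Short Proofs of the Existence of Normalized Solutions for the Fractional-Logarithmic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider real solutions of $(-\Delta)^{s+\log}u+\lambda u=|u|^{p-2}u$ in $\R^N$ with prescribed $L^2$-norm. Gouasmia and Hajaiej obtained global minimizers for $2<p\le2+4s/N$. Above this exponent they obtained minimizers on the upper Poho\v{z}aev branch at small mass and, for $N\ge2$, infinitely many radial solutions at every mass. We give short, self-contained proofs of all these theorems. Each minimization problem is settled by one Br\'ezis--Lieb splitting, with no Palais--Smale sequence and no profile decomposition. The upper-branch theorem then holds on a larger interval of masses, and also at the Sobolev exponent. For multiplicity, we tie the frequency $\lambda$ to a dilation and maximize the Lagrangian over it. This removes the constraint and leaves a functional to which the classical symmetric mountain pass theorem applies.
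\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $0<s<1$. The fractional-logarithmic Laplacian of Chen, Chen and Hauer \cite{CCH} is the derivative of $(-\Delta)^t$ with respect to $t$ at $t=s$. It is denoted by $(-\Delta)^{s+\log}$, and its symbol is
\[
\ell(\xi)=|\xi|^{2s}\ln|\xi|^2 .
\]
Its function spaces are studied in \cite{CCH,Chen}, and a nonlinear version in \cite{BGHO}. Standing waves $e^{i\lambda t}u(x)$ of the associated focusing Schr\"odinger equation solve
\begin{equation}\label{eq}
(-\Delta)^{s+\log}u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}
A solution is called normalized when $\|u\|_2=c$ is given in advance and $\lambda$ is one of the unknowns. The logarithm causes two difficulties. The symbol has the negative minimum $-1/(es)$, attained on a sphere, and the equation has no scaling symmetry.

Gouasmia and Hajaiej \cite[Theorems 2.6--2.9]{GH} solved this problem in three regimes. We reprove their four main theorems in full. Their further results on asymptotics, on the slopes of the minimum energy and on sharp interpolation are not treated here.

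\emph{Global minimizers.} The proof in \cite{GH} uses continuity and strict subadditivity of the minimum level. We use neither. The definition of the minimum is read as a homogeneous inequality, to which the argument of Br\'ezis and Lieb \cite{BL} applies at once. We keep the oscillating test function of \cite{GH}. For the biharmonic equation with mixed dispersion, comparison with the spectral bottom and the use of such an inequality appear in Fern\'andez, Jeanjean, Mandel and Mari\c{s} \cite{FJMM}.

\emph{The upper branch.} Here \cite{GH} combines Ekeland's principle, a profile decomposition, a Poho\v{z}aev identity for each profile and the exclusion of lower-branch profiles. We replace these four steps by one comparison. A minimizing sequence is split into two pieces, and both are dilated until the first of them reaches the maximum of its fiber. That piece gains more energy from its missing mass than the other piece can lose. The fiber barrier and the mass derivative that we use come from \cite{GH}, and the fiber-maximum functional goes back to \cite{BS,JL}. Bieganowski and Mederski \cite{BM} avoid Palais--Smale sequences in a related local problem by minimizing over an $L^2$-ball.

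\emph{Radial solutions.} The proof in \cite{GH} adapts the linking argument of Bartsch and de Valeriola \cite{BdV}, which uses a cohomological index and Jeanjean's stretched functional \cite{Jeanjean}. It then bounds the multiplier, with a separate estimate at the Sobolev exponent. Other schemes for mass-supercritical multiplicity \cite{BS,IT,JL} also need specially constructed Palais--Smale sequences or deformations. We start from the Lagrangian formulation of Hirata and Tanaka \cite{HT}, developed further in \cite{CGT1,CGT2}. After a dilation that depends on $\lambda$, the Lagrangian is strictly concave in $\ln\lambda$. Its maximum over $\lambda$ is an unconstrained even functional that satisfies the ordinary Palais--Smale condition, and the theorem of Ambrosetti and Rabinowitz \cite{AR} applies. To our knowledge this reduction is new. The mass is identified by a Poho\v{z}aev identity, which we prove by difference quotients in the manner of Nirenberg.

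\medskip
\noindent\textbf{Outline of the paper.} \textbf{Section 2} sets up the framework and states the theorems. \textbf{Section 3} treats the mass-subcritical and mass-critical cases together. \textbf{Section 4} proves the two mass-supercritical theorems. The \textbf{Appendix} identifies the energy space and proves the Poho\v{z}aev identity.

\section{Preliminaries and Main Results}

Functions are real-valued and the Fourier transform is unitary. Put $2_s^*=2N/(N-2s)$ if $N>2s$, and $2_s^*=\infty$ otherwise. Throughout, $N\ge1$, $0<s<1$, and $p$ is finite with $2<p\le2_s^*$. We set
\[
a=\frac{N(p-2)}2,\qquad d=a-2s,\qquad r=\frac a{2s},\qquad \beta=p-\frac as\ge0 .
\]
Thus $p>2+4s/N$ means $d>0$, and $\beta=0$ means $p=2_s^*$. The letters $C$ and $\delta$ denote positive constants that may change.

The energy space $X=H^{s+\log}(\R^N)$ is the Hilbert space with norm
\[
\|u\|^2=\int\bigl(1+|\xi|^{2s}\ln(e+|\xi|)\bigr)|\widehat u|^2\,d\xi .
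\]
The Appendix shows that this agrees with the kernel definition in \cite{CCH,GH}. Its radial subspace is $\Xr$. We write
\[
A(u)=\int\ell\,|\widehat u|^2,\quad b(u)=2\int|\xi|^{2s}|\widehat u|^2,\quad M(u)=\|u\|_2^2,\quad P(u)=\|u\|_p^p .
\]
The symbol $\ell$ attains its minimum $-1/(es)$ at $|\xi|=e^{-1/(2s)}$. Comparing symbols, we obtain
\begin{gather}
A\ge-\tfrac1{es}M,\qquad A(u)+\mu M(u)\asymp\|u\|^2\quad\text{for each }\mu>\tfrac1{es},\label{bottom}\\
\|u\|^2\le A(u)-\kappa b(u)+C_\kappa M(u)\quad\text{for each }\kappa\ge0.\label{coer}
\end{gather}
We also fix a constant $K$ in the fractional Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
P(u)\le K\,b(u)^r\|u\|_2^\beta ,
\end{equation}
which follows from the Sobolev embedding $\dot H^{a/p}\subset L^p$ and H\"older's inequality in Fourier space.

The next lemma contains all the compactness we need. Parts (i) and (ii) are versions of lemmas of Lions \cite{Lions} and Lieb \cite{Lieb}. For (iii) and the frequency splitting, compare \cite{Chen,GH}.

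\begin{lemma}\label{compact}
Let $(u_n)$ be bounded in $X$.
\begin{enumerate}
\item[(i)] If $u_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)\subset\R^N$, then $P(u_n)\to0$.
\item[(ii)] If $\liminf P(u_n)>0$, then after translations and extraction $u_n=u+w_n$, where $u\ne0$, $w_n\rightharpoonup0$, and
\[
F(u_n)=F(u)+F(w_n)+o(1)\qquad\text{for }F=A,\ b,\ M,\ P .
\]
\item[(iii)] If $N\ge2$, the embedding $\Xr\subset L^p(\R^N)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_n^R$ be the part of $u_n$ with frequencies $|\xi|\le R$, where $R\ge e$. The value $u_n^R(y)$ is the $L^2$ product of $u_n(\cdot+y)$ with a fixed $L^2$ function. Hence $\|u_n^R\|_\infty\to0$, and so $\|u_n^R\|_p\to0$. At $u_n-u_n^R$, both $b$ and $M$ are at most $C/\ln R$. By \eqref{GN}, $\limsup\|u_n\|_p\le C(\ln R)^{-1/2}$. Let $R\to\infty$.

(ii) By (i), a translated subsequence has a weak limit $u\ne0$. By Rellich's theorem we may assume convergence almost everywhere. The quadratic forms split by weak convergence. The splitting of $P$ for $L^p$-bounded, almost everywhere convergent sequences is the Br\'ezis--Lieb lemma \cite{BL}.

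(iii) Let $u_n\rightharpoonup0$ in $\Xr$ and $\rho>0$. If $(y_n)$ is bounded, then $\int_{B_\rho(y_n)}u_n^2\to0$ by Rellich's theorem. The same holds if $|y_n|\to\infty$, since the number of disjoint rotated copies of $B_\rho(y_n)$ then tends to infinity. So (i) applies.
\end{proof}

The only minimax result we use is \cite[Theorem 9.12]{Rab}, which originates in \cite{AR}.

\begin{smp}
Let $J$ be an even $C^1$ functional on an infinite-dimensional Banach space. Assume that:
\begin{enumerate}
\item[(a)] $\inf_{\|v\|=\rho}J(v)>J(0)$ for some $\rho>0$;
\item[(b)] $J(v)\to-\infty$ as $\|v\|\to\infty$ in any finite-dimensional subspace;
\item[(c)] every sequence with $J(v_n)$ bounded and $J'(v_n)\to0$ has a convergent subsequence.
\end{enumerate}
Then $J$ has an unbounded sequence of critical values.
\end{smp}

\medskip
\noindent\emph{The two energies.} We follow the conventions of \cite{GH}. Put
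\[
I=\tfrac12A-\tfrac1pP,\qquad \E=A-\tfrac1pP,\qquad \Sc=\{u\in X:\|u\|_2=c\}.
\]
Critical points of $I$ on $\Sc$ are weak solutions of \eqref{eq}. Those of $\E$ are weak solutions of
\begin{equation}\tag{E}\label{E}
2(-\Delta)^{s+\log}u+\lambda u=|u|^{p-2}u .
\end{equation}
Let $k=2^{-1/(p-2)}$. Then $I(ku)=\frac12k^2\E(u)$, and $u$ solves \eqref{E} with multiplier $\lambda$ exactly when $ku$ solves \eqref{eq} with multiplier $\lambda/2$.

The first theorem comprises \cite[Theorems 2.6 and 2.7]{GH}. Write $\mathcal M_p(c)=\inf_{\Sc}\E$.

\begin{theorem}[Global minimizers]\label{thmA}
Let $2<p\le2+4s/N$ and $c>0$. Then $-\infty<\mathcal M_p(c)<-c^2/(es)$, and every minimizing sequence is relatively compact in $X$ up to translations. In particular the infimum is attained. Each minimizer is a ground state of \eqref{E}, that is, a solution of least energy on $\Sc$, and its multiplier satisfies $\lambda_c>2/(es)$.
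\end{theorem}

Now let $p>2+4s/N$. The dilation $(t\star u)(x)=t^{N/2}u(tx)$ preserves $M$, and
\begin{equation}\label{scale}
A(t\star u)=t^{2s}\bigl(A(u)+b(u)\ln t\bigr),\quad b(t\star u)=t^{2s}b(u),\quad P(t\star u)=t^aP(u).
\end{equation}
The derivative of $\E(t\star u)$ at $t=1$ is $\Q(u)=2sA(u)+b(u)-\frac apP(u)$. The upper Poho\v{z}aev branch and its level are
\[
\Pc=\Bigl\{u\in\Sc:\ \Q(u)=0,\ \ 2s\,b(u)<\frac{ad}pP(u)\Bigr\},\qquad \gamma_p(c)=\inf_{\Pc}\E .
\]
Define
\[
c_B=\Bigl(\frac p{\max\{a,4s\}K(2e)^{r-1}}\Bigr)^{1/(p-2)},\qquad b_m=\Bigl(\frac{2sp}{adKm^\beta}\Bigr)^{1/(r-1)} .
\]

\begin{theorem}[Upper-branch minimizers]\label{thmB}
Let $2+4s/N<p\le2_s^*$ and $0<c<c_B$.
\begin{enumerate}
\item For each $u\in\Sc$, the function $t\mapsto\Q(t\star u)$ has exactly two zeros. Only the larger one, $t_+(u)$, gives a point of $\Pc$, and this point has positive energy.
\item The level $\gamma_p(c)$ is positive and attained. Every minimizing sequence is relatively compact in $X$ up to translations.
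\item Each minimizer is a critical point of $\E$ on $\Sc$. It solves \eqref{E} with
\[
\lambda_c>\max\{b_c/(sc^2),\,2e/s\}.
\]
\item The function $\gamma_p$ is strictly decreasing on $(0,c_B)$. For $0<m_1<m_2<c_B$,
\[
\gamma_p(m_2)\le\gamma_p(m_1)-\frac1s\int_{m_1}^{m_2}\max\{b_m,2em^2\}\,\frac{dm}m .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.8]{GH} with its constants. Take for $K$ the constant $K_b$ of that paper. Then $c_B$ has the same meaning in both papers, and $b_m=C(N,s)\rho_m$. The theorem there assumes $p<2_s^*$ and $c<c_*=\frac12\min\{c_0,c_B,c_\lambda\}$. The condition $c<c_\lambda$ is equivalent to $b_c/(sc^2)>2\Lambda$, so \textup{(3)} gives the bound $\lambda_c>\Lambda$ asserted there.
\end{remark}

The last theorem is \cite[Theorem 2.9]{GH}.

\begin{theorem}[Radial solutions at every mass]\label{thmC}
Let $N\ge2$, $2+4s/N<p\le2_s^*$ and $c>0$. There are radial weak solutions $u_j\in\Sc$ of \eqref{eq}, with multipliers $\lambda_j>1/(es)$, such that $I(u_j)\to+\infty$ and $\lambda_j\to+\infty$. In particular, there are infinitely many distinct pairs $\pm u_j$ of positive energy.
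\end{theorem}

Theorem~\ref{thmA} at the norm $c/k$ gives the following statement for $I$.

\begin{corollary}
Let $2<p\le2+4s/N$ and $c>0$. Then $I$ has a minimum on $\Sc$, which is less than $-c^2/(2es)$. Minimizing sequences are relatively compact up to translations, and minimizers solve \eqref{eq} with $\lambda>1/(es)$.
\end{corollary}

\section{Global Minimizers in the Mass-Subcritical and Mass-Critical Cases}

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{Step 1: coercivity.} Here $r\le1$, so \eqref{GN} gives $P/p\le\kappa(b+1)$ on $\Sc$ for some $\kappa$. By \eqref{coer}, $\E(u)\ge\|u\|^2-C$ on $\Sc$.

\smallskip
\emph{Step 2: comparison with the spectral bottom.} Take a real Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and $\widehat\varphi$ supported in the unit ball. Fix $\xi_0$ with $|\xi_0|=e^{-1/(2s)}$. For small $\varepsilon>0$ put
\[
v(x)=\sqrt2\,c\,\varepsilon^{N/2}\varphi(\varepsilon x)\cos(\xi_0\cdot x).
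\]
Then $\widehat v$ is supported in the disjoint balls $B_\varepsilon(\pm\xi_0)$, and $v\in\Sc$. Since $\ell$ is smooth and minimal at $\pm\xi_0$, we have $A(v)\le-c^2/(es)+C\varepsilon^2$. With $p'=p/(p-1)$,
\[
c^2\le\|v\|_p\|v\|_{p'}\le C\varepsilon^{-a/p}\|v\|_p ,
\]
so $P(v)\ge\delta\varepsilon^a$. As $a\le2s<2$, we get $\E(v)<-c^2/(es)$ for small $\varepsilon$.

\smallskip
\emph{Step 3: compactness.} Let $\mu=-\mathcal M_p(c)/c^2>1/(es)$ and $H=A+\mu M$, so that $H\asymp\|\cdot\|^2$. For $v\ne0$, the inequality $\E(cv/\|v\|_2)\ge-\mu c^2$ reads
\begin{equation}\label{hom}
\tfrac1pP(v)\le\bigl(\|v\|_2/c\bigr)^{p-2}H(v).
\end{equation}
A minimizing sequence $(u_n)$ is bounded and satisfies $H(u_n)-P(u_n)/p\to0$. Since $H(u_n)\ge(\mu-1/(es))c^2$, Lemma~\ref{compact}(ii) applies. Write $u_n=u+w_n$ as there. Then $M(u)\le c^2$ and $M(w_n)\to c^2-M(u)<c^2$. Applying \eqref{hom} to $u$ and to $w_n$, we find for large $n$
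\[
o(1)=\bigl[H(u)-\tfrac1pP(u)\bigr]+\bigl[H(w_n)-\tfrac1pP(w_n)\bigr]\ge\delta H(w_n).
\]
Hence $u_n\to u$ in $X$, and $u$ is a minimizer.

Every minimizer $u$ solves \eqref{E} by the Lagrange multiplier rule, and is therefore a ground state. Testing with $u$ gives
\[
\lambda_cc^2=P(u)-2A(u)=(1-2/p)P(u)-2\mathcal M_p(c)>2c^2/(es).\qedhere
\]
\end{proof}

\section{Normalized Solutions in the Mass-Supercritical Case}

In this section $p>2+4s/N$, so $d>0$ and $r>1$.

\subsection{Fiber geometry}

\begin{lemma}\label{fiber}
Let $0<m=\|u\|_2<c_B$. Then $t\mapsto\Q(t\star u)$ has exactly two zeros $t_-<t_+$, and $t\star u\in\mathcal P_m$ if and only if $t=t_+$. Moreover,
\begin{gather}
\Psi(u):=\max_{t>0}\E(t\star u)=\E(t_+\star u)\ge\frac{em^2}{2s},\label{top}\\
b(t_+\star u)>\max\{b_m,2em^2\},\label{high}\\
\E(t\star u)\ge-\frac{2m^2}s\qquad\text{for }0<t\le t_+ .\label{loss}
\end{gather}
The maps $t_+$ and $\Psi$ are $C^1$ on $\{0<\|u\|_2<c_B\}$, and $\Psi'(u)h=\E'(t_+\star u)(t_+\star h)$.
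\end{lemma}

\begin{proof}
By \eqref{scale}, $\frac d{dt}\E(t\star u)=t^{2s-1}G(t)$, where
\[
G(t)=t^{-2s}\Q(t\star u)=2sA(u)+b(u)+2s\,b(u)\ln t-\tfrac apP(u)t^d .
\]
This is a strictly concave function of $\ln t$ that tends to $-\infty$ at both ends. The strict inequality in the definition of $\mathcal P_m$ holds at $t\star u$ exactly when $G'(t)<0$.

Define $t_0$ by $b(t_0\star u)=2em^2$. By \eqref{GN} and $m<c_B$,
\begin{equation}\label{low}
\tfrac1pP(t\star u)\le\frac{2em^2}{\max\{a,4s\}}\qquad\text{for }t\le t_0 .
\end{equation}
The inequality $y\ln y\ge2y-e$ with $y=|\xi|^{2s}$ gives $sA\ge b-eM$. Hence $sA(t_0\star u)\ge em^2$, and \eqref{low} yields
\[
\Q(t_0\star u)\ge2em^2,\qquad \E(t_0\star u)\ge em^2/(2s).
\]
So $G$ has exactly two zeros $t_-<t_0<t_+$, with $G'(t_-)>0>G'(t_+)$. The function $\E(t\star u)$ starts from $0$, decreases until $t_-$, increases until $t_+$, and then decreases. This proves \eqref{top}.

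The bound $2em^2$ in \eqref{high} holds because $t_+>t_0$. The bound $b_m$ follows from $2sb<\frac{ad}pP\le\frac{ad}pKb^rm^\beta$ at $t_+\star u$. For $t\le t_0$, \eqref{bottom} and \eqref{low} give
\[
\E(t\star u)\ge-\Bigl(\frac1e+\frac e2\Bigr)\frac{m^2}s\ge-\frac{2m^2}s ,
\]
while the energy is positive for $t_0\le t\le t_+$. This proves \eqref{loss}.

Finally, the simple zero $t_+$ is a $C^1$ function of the three numbers $A(u),b(u),P(u)$. Differentiate the expression for $\E(t_+\star u)$ given by \eqref{scale}. The term containing the derivative of $t_+$ vanishes because $G(t_+)=0$.
\end{proof}

\subsection{Minimizers on the upper branch}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Lemma~\ref{fiber} gives (1) and shows that $\gamma_p(m)=\inf_{\mathcal S_m}\Psi>0$ for $m<c_B$. For $v\in\mathcal P_m$, the equation $\Q(v)=0$ and \eqref{high} give
\begin{equation}\label{slope}
-\E'(v)v=P(v)-2A(v)=\tfrac\beta pP(v)+\tfrac1sb(v)>\tfrac1s\max\{b_m,2em^2\}.
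\end{equation}

\emph{Proof of \textup{(3)}.} A minimizer $u\in\Pc$ minimizes $\Psi$ on $\Sc$, and $\Psi'(u)=\E'(u)$ because $t_+(u)=1$. So $u$ solves \eqref{E}. Since $\lambda_cc^2=-\E'(u)u$, the bound follows from \eqref{slope}.

\smallskip
\emph{Proof of \textup{(4)}.} Let $\|w\|_2=1$. Then $m\frac d{dm}\Psi(mw)=\E'(v)v$, where $v=t_+(mw)\star(mw)\in\mathcal P_m$. Insert \eqref{slope}, integrate in $m$, and take the infimum over $w$. This proves (4). In particular,
\begin{equation}\label{gain}
\gamma_p(m)\ge\gamma_p(c)+\frac es(c^2-m^2)\qquad\text{for }0<m<c .
\end{equation}

\emph{Proof of \textup{(2)}.} Let $(u_n)\subset\Pc$ be minimizing. On $\Pc$ we have $a\E=a\E-\Q=dA-b$, so $(u_n)$ is bounded by \eqref{coer}. Also $\frac{ad}pP(u_n)>2s\,b(u_n)>4sec^2$. Write $u_n=u+w_n$ as in Lemma~\ref{compact}(ii). The coefficients in \eqref{scale} are bounded when $t$ is bounded above. Hence, for any bounded sequence $t_n>0$,
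\begin{equation}\label{split}
\E(t_n\star u)+\E(t_n\star w_n)=\E(t_n\star u_n)+o(1)\le\gamma_p(c)+o(1).
\end{equation}

Suppose that $m=\|u\|_2<c$. Then $m_n=\|w_n\|_2$ satisfies $m_n^2\to c^2-m^2\in(0,c^2)$. For large $n$ choose
\[
t_n=\min\{t_+(u),\,t_+(w_n)\}.
\]
If $t_n=t_+(u)$, then by \eqref{loss} and \eqref{gain} the left side of \eqref{split} is at least
\[
\gamma_p(m)-\frac{2m_n^2}s\ge\gamma_p(c)+\frac{e-2}s(c^2-m^2)+o(1).
\]
Otherwise it is at least
\[
\gamma_p(m_n)-\frac{2m^2}s\ge\gamma_p(c)+\frac{e-2}s\,m^2+o(1).
\]
Since $e>2$, this contradicts \eqref{split}.

Thus $u\in\Sc$ and $M(w_n)\to0$. Taking $\kappa$ arbitrarily large in \eqref{coer} gives $b(w_n)\to0$, and then $P(w_n)\to0$ by \eqref{GN}. Now use \eqref{split} with $t_n=t_+(u)$. Its first term is at least $\gamma_p(c)$, so $\limsup A(w_n)\le0$. By \eqref{coer}, $w_n\to0$ in $X$. By continuity, $t_+(u)=1$ and $\E(u)=\gamma_p(c)$.
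\end{proof}

\subsection{Radial normalized solutions at every mass}

Let $N\ge2$ and $c>0$. For $\sigma\in\R$ put $T_\sigma v=e^{-s\sigma}(e^\sigma\star v)$. By \eqref{scale},
\begin{equation}\label{T}
\begin{aligned}
A(T_\sigma v)&=A(v)+\sigma b(v),& b(T_\sigma v)&=b(v),\\
M(T_\sigma v)&=e^{-2s\sigma}M(v),& P(T_\sigma v)&=e^{-s\beta\sigma}P(v).
\end{aligned}
\end{equation}
Each $T_\sigma$ is an isomorphism of $\Xr$, with norm bounded locally uniformly in $\sigma$. We evaluate the Lagrangian $I(u)+\frac\lambda2(M(u)-c^2)$ at $\lambda=e^{2s\sigma}$ and $u=T_\sigma v$. The result is
\[
\Lag(\sigma,v)=\frac12H_\sigma(v)-\frac{e^{-s\beta\sigma}}pP(v)-\frac{c^2}2e^{2s\sigma},\qquad H_\sigma=A+\sigma b+M .
\]
Define $\sigma_1>0$ by $e^{2s\sigma_1}=1/s$, and let $\sigma_0=\sigma_1+p/(2d)$. Since $H_\sigma=(A+e^{2s\sigma}M)\circ T_\sigma$, \eqref{bottom} shows that $H_\sigma\asymp\|\cdot\|^2$ for each $\sigma\ge\sigma_1$. Our functional is
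\[
J(v)=\max_{\sigma\ge\sigma_0}\Lag(\sigma,v),\qquad v\in\Xr .
\]
The function $\Lag(\cdot,v)$ is strictly concave and tends to $-\infty$ as $\sigma\to+\infty$. Its maximum point $\sigma=\sigma(v)\ge\sigma_0$ is therefore unique. Computing $\partial_\sigma\Lag$, we see that it is characterized by
\begin{equation}\label{sigma}
c^2e^{2s\sigma}=\max\Bigl\{c^2e^{2s\sigma_0},\ \frac{b(v)}{2s}+\frac\beta pe^{-s\beta\sigma}P(v)\Bigr\}.
\end{equation}
In particular $\sigma(v)\le C\ln(2+\|v\|)$. This bound and uniqueness show that $\sigma(v)$ is continuous in $v$.

\begin{lemma}\label{free}
The functional $J$ is even and $C^1$, with $J'(v)=\partial_v\Lag(\sigma(v),v)$. It has critical points $v_j$ with $J(v_j)\to+\infty$.
\end{lemma}

\begin{proof}
Evenness is clear. As in Danskin's envelope argument \cite{Danskin}, the increment $J(v+h)-J(v)$ lies between the values of $\Lag(\sigma,v+h)-\Lag(\sigma,v)$ at $\sigma=\sigma(v)$ and at $\sigma=\sigma(v+h)$. Since $\partial_v\Lag$ and $\sigma(\cdot)$ are continuous, both values equal $\partial_v\Lag(\sigma(v),v)h+o(\|h\|)$. This proves the first assertion. We now check the hypotheses of the symmetric mountain pass theorem.

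\smallskip
(a) We have $J(0)=-\frac12c^2e^{2s\sigma_0}$. Taking $\sigma=\sigma_0$ gives
\[
J(v)-J(0)\ge\tfrac12H_{\sigma_0}(v)-\tfrac1pP(v)\ge\delta\|v\|^2-C\|v\|^p .
\]

(b) Let $\theta=(2+\beta)/(2p)$. Then $\frac12-\theta=\frac d{2sp}>0$. The weighted arithmetic--geometric mean inequality gives $e^{-s\beta\sigma}P+e^{2s\sigma}\ge P^{2/(2+\beta)}$. With the bound on $\sigma(v)$, this yields
\[
J(v)\le C\|v\|^2\ln(2+\|v\|)-\delta\|v\|_p^{1/\theta}.
\]
Since $1/\theta>2$, (b) follows.

\smallskip
(c) Write $\sigma=\sigma(v)$, and bound the maximum in \eqref{sigma} by the sum of its two entries. Then
\begin{equation}\label{AR}
\begin{aligned}
J(v)-\theta J'(v)v&=\frac d{2sp}H_\sigma(v)+\frac\beta{2p}e^{-s\beta\sigma}P(v)-\frac{c^2}2e^{2s\sigma}\\
&\ge\frac d{2sp}H_\sigma(v)-\frac{b(v)}{4s}+J(0)\ \ge\ \frac d{2sp}H_{\sigma_1}(v)+J(0).
\end{aligned}
\end{equation}
The last step uses $\sigma\ge\sigma_1+p/(2d)$. Hence a sequence with $J(v_n)$ bounded and $J'(v_n)\to0$ is bounded. Along a subsequence, $\sigma(v_n)\to\bar\sigma\ge\sigma_0$, and $v_n$ converges in $L^p$ by Lemma~\ref{compact}(iii). Then $|v_n|^{p-2}v_n$ converges in $L^{p'}$. Since $J'(v_n)\to0$, the linear forms $H_{\bar\sigma}(v_n,\cdot)$ converge in $\Xr^*$. As $H_{\bar\sigma}$ defines an equivalent scalar product, $v_n$ converges in $\Xr$.

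\smallskip
So $J$ has an unbounded sequence of critical values. By \eqref{AR}, all critical values are at least $J(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $v_j$ from Lemma~\ref{free} and put
\[
\tau_j=\sigma(v_j),\qquad \lambda_j=e^{2s\tau_j}>1/s,\qquad u_j=T_{\tau_j}v_j .
\]
The equation $\partial_v\Lag(\tau_j,v_j)=0$ says that $u_j$ is a critical point of $I+\frac{\lambda_j}2M$ on $\Xr$. The gradient of this functional in $X$ at $u_j$ is radial, by rotation invariance, and is orthogonal to $\Xr$. It therefore vanishes, and $u_j$ is a weak solution of \eqref{eq}.

From $J'(v_j)v_j=0$ we get $2J(v_j)\le H_{\tau_j}(v_j)\le P(v_j)$, so $P(v_j)\to\infty$. By \eqref{GN}, $b(v_j)\to\infty$ if $\beta=0$. Thus $b(v_j)+\beta P(v_j)\to\infty$ in every case, and \eqref{sigma} forces $\tau_j\to\infty$. Hence $\lambda_j\to\infty$.

Discard the finitely many $j$ with $\tau_j=\sigma_0$. For the others, \eqref{sigma} and \eqref{T} give
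\[
\lambda_jc^2=\frac{b(u_j)}{2s}+\frac\beta pP(u_j).
\]
By the Poho\v{z}aev identity of Lemma~\ref{poho}, the right side equals $\lambda_jM(u_j)$. So $\|u_j\|_2=c$, and $I(u_j)=\Lag(\tau_j,v_j)=J(v_j)\to+\infty$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection*{The energy space in Fourier variables}
In \cite{CCH,GH} the squared norm of $H^{s+\log}(\R^N)$ is $M+\mathcal J_+$, where
\[
\mathcal J_\pm(u)=C(N,s)\iint\frac{(u(x)-u(y))^2\,(\mp\ln|x-y|)_+}{|x-y|^{N+2s}}\,dx\,dy .
\]
The constant $C(N,s)$ is the one for which
\[
|\xi|^{2s}=C(N,s)\int\frac{1-\cos(\xi\cdot z)}{|z|^{N+2s}}\,dz ;
\]
see \cite[Section 3]{DPV}. By Plancherel's theorem, $\mathcal J_\pm$ has the symbol
\[
k_\pm(\xi)=2C(N,s)\int\frac{(1-\cos(\xi\cdot z))(\mp\ln|z|)_+}{|z|^{N+2s}}\,dz\ge0 .
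\]
Differentiating the formula for $|\xi|^{2s}$ in $s$ gives $\ell=k_+-k_-+B|\xi|^{2s}$, where $B=\partial_s\ln C(N,s)$. Thus $A=\mathcal J_+-\mathcal J_-+\frac B2b$, which is the form $\mathcal E_{s+\log}$ of \cite{GH}. Since $k_-$ is bounded, $k_+$ is locally bounded and $k_+/\ell\to1$ at infinity. Hence $1+k_+\asymp1+|\xi|^{2s}\ln(e+|\xi|)$, and the two norms are equivalent.

\subsection*{The Poho\v{z}aev identity}

\begin{lemma}\label{poho}
Let $N\ge2$, $2<p\le2_s^*$ and $\lambda>1/(es)$. Every weak solution $u\in\Xr$ of \eqref{eq} satisfies
\[
\lambda M(u)=\frac{b(u)}{2s}+\frac\beta pP(u).
\]
\end{lemma}

\begin{proof}
Let $S=I+\frac\lambda2M$, so that $S'(u)=0$. By \eqref{T},
\begin{equation}\label{ST}
S\circ T_\sigma=\tfrac12\bigl(A+\sigma b+\lambda e^{-2s\sigma}M\bigr)-\tfrac1pe^{-s\beta\sigma}P .
\end{equation}
The claim is that $S(T_\sigma u)$ has zero derivative at $\sigma=0$. Put $z_\sigma=T_\sigma u-u$. Since $S'(u)=0$, it suffices to prove that $\|z_\sigma\|=O(|\sigma|)$ as $\sigma\to0$.

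Let $|\sigma|\le1$. The functions $T_\sigma u$ are bounded in $X$. Each is a critical point of $S\circ T_{-\sigma}$, whose coefficients in \eqref{ST} differ from those of $S$ by $O(|\sigma|)$. Hence $\|S'(T_\sigma u)\|_{X^*}\le C|\sigma|$. Testing $S'(T_\sigma u)-S'(u)$ with $z_\sigma$ gives
\[
A(z_\sigma)+\lambda M(z_\sigma)\le C|\sigma|\,\|z_\sigma\|+(p-1)\int\bigl(|u|+|T_\sigma u|\bigr)^{p-2}z_\sigma^2 .
\]
By \eqref{bottom} and H\"older's inequality,
\begin{equation}\label{dq}
\|z_\sigma\|^2\le C|\sigma|\,\|z_\sigma\|+C\|z_\sigma\|_p^2 .
\end{equation}
Suppose that $\sigma_n\to0$ and $|\sigma_n|/\|z_{\sigma_n}\|\to0$. For each $\varphi\in C_c^\infty(\R^N)$,
\[
\int z_\sigma\varphi=\int u(x)\bigl(e^{-(N+2s)\sigma/2}\varphi(e^{-\sigma}x)-\varphi(x)\bigr)\,dx=O(|\sigma|).
\]
So the unit vectors $z_{\sigma_n}/\|z_{\sigma_n}\|$ tend weakly to zero in $\Xr$. By Lemma~\ref{compact}(iii) they tend to zero in $L^p$. Dividing \eqref{dq} by $\|z_{\sigma_n}\|^2$ gives $1\le o(1)$, a contradiction.
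\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{BGHO} A. Bahrouni, A. Gouasmia, H. Hajaiej and A. Ouannasser, \emph{A new class of nonlocal operators: the fractional logarithmic $p$-Laplacian and its properties}, arXiv:2605.12050.

\bibitem{BdV} T. Bartsch and S. de Valeriola, \emph{Normalized solutions of nonlinear Schr\"odinger equations}, Arch. Math. 100 (2013), 75--83.

\bibitem{BS} T. Bartsch and N. Soave, \emph{A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems}, J. Funct. Anal. 272 (2017), 4998--5037; correction, 275 (2018), 516--521.

\bibitem{BM} B. Bieganowski and J. Mederski, \emph{Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth}, J. Funct. Anal. 280 (2021), 108989.

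\bibitem{BL} H. Br\'ezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CCH} H. Chen, R. Chen and D. Hauer, \emph{The fractional-logarithmic Laplacian: fundamental properties and eigenvalues}, arXiv:2602.06581.

\bibitem{Chen} R. Chen, \emph{The fractional-logarithmic Laplacian: potentials, regularity, and critical compact embeddings}, arXiv:2603.04879.

\bibitem{CGT1} S. Cingolani, M. Gallo and K. Tanaka, \emph{Normalized solutions for fractional nonlinear scalar field equations via Lagrangian formulation}, Nonlinearity 34 (2021), 4017--4056.

\bibitem{CGT2} S. Cingolani, M. Gallo and K. Tanaka, \emph{A Lagrangian approach for prescribed mass solutions of cubic-quintic Schr\"odinger equations and $L^2$-supercritical problems}, arXiv:2602.19751.

\bibitem{Danskin} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. 14 (1966), 641--664.

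\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FJMM} A. J. Fern\'andez, L. Jeanjean, R. Mandel and M. Mari\c{s}, \emph{Non-homogeneous Gagliardo--Nirenberg inequalities in $\R^N$ and application to a biharmonic non-linear Schr\"odinger equation}, arXiv:2010.01448.

\bibitem{GH} A. Gouasmia and H. Hajaiej, \emph{Normalized solutions to nonlinear Schr\"odinger equations involving the fractional-logarithmic Laplacian}, arXiv:2611.36542.

\bibitem{HT} J. Hirata and K. Tanaka, \emph{Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches}, Adv. Nonlinear Stud. 19 (2019), 263--290.

\bibitem{IT} N. Ikoma and K. Tanaka, \emph{A note on deformation argument for $L^2$ constraint problem}, arXiv:1902.02028.

\bibitem{Jeanjean} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

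\bibitem{JL} L. Jeanjean and S.-S. Lu, \emph{A mass supercritical problem revisited}, Calc. Var. Partial Differential Equations 59 (2020), 174.

\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conference Series in Mathematics 65, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
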